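\documentclass[showkeys,amsmath,amssymb]{revtex4}
\usepackage{amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{Binding energy and dispersion of quantum breathers\\ with any number of quanta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a translationally invariant lattice, a quantum breather is a band of bound states lying below a continuum. Quantitative information on this band has been available for very few quanta or in asymptotic limits. We prove several of its properties for the quantum discrete nonlinear Schr\"odinger (attractive Bose--Hubbard) model, with any number $N$ of quanta, at any coupling and in any dimension. The binding energy is smallest for the breather at rest, where it is at least $N-1$ times that of a pair. This gives a necessary and sufficient condition for the whole band to be isolated and, for a chain, explicit bounds of the correct order in both $N$ and the coupling. The isolated band is strictly increasing from the centre to the edge of the Brillouin zone. It becomes flatter when the anharmonicity or the number of quanta grows, and its effective mass is superadditive. The proofs rest on a correlation inequality and on the location of the zeros of a partition function.
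\end{abstract}

\maketitle

\section{Introduction}

Discreteness and nonlinearity together allow a perfect lattice to localize energy. For classical lattices this was established by the theorem of MacKay and Aubry~\cite{MA94}. In a quantum lattice the eigenstates carry a definite momentum $k$, and localization means that the quanta stay close to each other while they travel. The standard model is the quantum discrete nonlinear Schr\"odinger equation (QDNLS). Romero {\it et al.}~\cite{Rom05} review a number of classical and quantum results. Their basic statement on quantum breathers (Section IX A of that work) is that, for large enough anharmonicity, the lowest level is isolated for every $k$. They illustrate it with two quanta on a ring of 19 sites. The present work turns this statement into a sharp and quantitative one, valid for all $N$.

Several results are already known. Exact calculations exist for two and three quanta~\cite{MSCE91,SEG94}. For general $N$, Scott {\it et al.}~\cite{SEG94} found the binding energy and the effective mass in the limits of weak and strong anharmonicity. Dell'Antonio {\it et al.}~\cite{DLK} proved that three bosons have an isolated band in one and two dimensions. Kholmatov and Muminov~\cite{KM18} proved that $N$ particles have a bound state for each $k$ provided that the pairs are bound. This condition always holds in one and two dimensions, but in higher dimensions it is only sufficient. Recently, Abdullaev {\it et al.}~\cite{AETD26} obtained the strong coupling asymptotics for three bosons at the centre and the corner of the two--dimensional zone. For two particles it is known that motion favours binding~\cite{ALMM06}. We are not aware of a corresponding result for general $N$, nor of a proof that the band is monotonic. The difficulty is that for $k\neq0$ the wave function is not positive in position space, and the lattice has no Galilean invariance.

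The results are stated in Section II B. The work is arranged as follows:
\begin{itemize}
\item Section II: Quantum breathers in the infinite lattice
\begin{itemize}
\item A: QDNLS model
\item B: Properties of the breather band
\item C: Representation by random walks
\item D: The edge of the continuum
\end{itemize}
\item Section III: Binding energy of static and moving breathers
\begin{itemize}
\item A: A correlation inequality
\item B: Dependence on the momentum
\item C: Dependence on the number of quanta
\item D: An attractive system for which motion weakens the binding
\end{itemize}
\item Section IV: Shape of the dispersion relation
\begin{itemize}
\item A: Zeros of a partition function on a graph
\item B: Expansion in collisions
\end{itemize}
\item Section V: The isolated band
\begin{itemize}
\item A: Existence and localization
\item B: Group velocity and effective mass
\item C: Strict gain of binding energy
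\end{itemize}
\end{itemize}

\section{Quantum breathers in the infinite lattice}

This section introduces the model, states the results, and collects the facts that are common to all the proofs. The lattice is taken to be infinite, so that the words ``isolated'' and ``continuum'' have a precise meaning.

\subsection{QDNLS model}

Consider bosons on $\Z^d$ with Hamiltonian
\begin{equation}\label{ham}
\hat H=\epsilon\sum_{\langle r,r'\rangle}(b_r^\dag-b_{r'}^\dag)(b_r-b_{r'})
-\frac{\gamma}{2}\sum_r b_r^\dag b_r^\dag b_r b_r ,
\end{equation}
where the first sum runs over the bonds, $\epsilon>0$ is the hopping energy and $\gamma>0$ is the anharmonicity. For $N$ quanta, (\ref{ham}) differs from the form used in~\cite{Rom05} by the constant $2dN\epsilon$. It acts on symmetric functions of the positions $x=(x_1,\dots,x_N)$ as
\begin{equation}
H_N=T-W_N,\qquad T=\sum_{i=1}^N T_i,\qquad W_N=\gamma\sum_{i<j}\delta(x_i-x_j).
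\end{equation}
Here $\delta$ is the Kronecker function, and $T_i$ is the hopping operator of particle $i$, with dispersion $e(p)=2\epsilon\sum_{\alpha=1}^d(1-\cos p_\alpha)$.

The states of momentum $k\in(\mathbb R/2\pi\Z)^d$ satisfy $\psi(x_1+r,\dots,x_N+r)=e^{ik\cdot r}\psi(x)$. They are determined by their values at $x_N=0$, which are required to be square summable. Let $E_N(k)$ and $\Sigma_N(k)$ be the bottoms of the spectrum and of the essential spectrum of $H_N$ on the symmetric states of momentum $k$. We define
\begin{equation}
\Delta_N(k)=\Sigma_N(k)-E_N(k),\qquad \omega_N(k)=E_N(k)-E_N(0),\qquad B_N=-E_N(0).
\end{equation}
Thus $\Delta_N(k)$ is the \emph{binding energy}, and a quantum breather of momentum $k$ exists when $\Delta_N(k)>0$. The function $\omega_N$ is the \emph{dispersion}, with $\omega_1=e$. The number $B_N\ge0$ is the energy needed to separate all the quanta of a breather at rest, with $B_1=0$.

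Since $B_N$ is continuous and nondecreasing in $\gamma$, there is a critical value $\gamma_N\geq0$ such that $B_N>0$ exactly for $\gamma>\gamma_N$. This quantity has been studied in probability theory, where $B_N$ is the growth rate of the $N$-th moment of the parabolic Anderson model~\cite{CM94,GH07}. It is known that $\gamma_N=0$ for $d=1,2$, and that
\begin{equation}\label{thresholds}
0<\gamma_2\le (N-1)\gamma_N\le 4d\epsilon\qquad\mbox{for } d\ge3 .
\end{equation}

\subsection{Properties of the breather band}

Let $g=(N-1)\gamma$. The following statements will be proved for all $d\ge1$, $N\ge2$, $\epsilon>0$ and $\gamma>0$.

\medskip
A) \emph{For every $k$,
\begin{equation}\label{A1}
\Delta_N(k)\ \ge\ \Delta_N(0)=B_N-B_{N-1}\ \ge\ \max\Big\{(N-1)B_2,\ \frac{2B_N}{N},\ g-4d\epsilon\Big\}.
\end{equation}
The ratio $\Delta_N(0)/(N-1)$ is nondecreasing in $N$ and in $\gamma$. For $d=1$,
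\begin{equation}\label{A2}
\sqrt{g^2/4+16\epsilon^2}-4\epsilon\ \le\ \min_k\Delta_N(k)\ \le\ \sqrt{g^2+4\epsilon^2}-2\epsilon ,
\end{equation}
and the two bounds differ at most by a factor of 8.}

\medskip
B) \emph{The dispersion $\omega_N(k)$ is nonincreasing in $\gamma$. For all $n,m\geq1$ and all momenta $k,l$,
\begin{equation}\label{B1}
\omega_{n+m}(k+l)\le\omega_n(k)+\omega_m(l).
\end{equation}
In particular, $\omega_N(k)$ is nonincreasing in $N$.}

\medskip
C) \emph{$E_N(k)$ is even in each component $k_\alpha$ and nondecreasing for $0\le k_\alpha\le\pi$. It is a concave function of the variables $u_\alpha=\log\cos^2(k_\alpha/2)$.}

\medskip
D) \emph{A quantum breather exists for every $k$ if and only if $\gamma>\gamma_N$. In that case $E_N(k)$ is a simple eigenvalue, it is real analytic in $k$, and
\begin{equation}\label{D1}
\frac{\partial E_N}{\partial k_\alpha}>0\quad\mbox{for }0<k_\alpha<\pi,
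\qquad\qquad \Delta_N(k)>\Delta_N(0)\quad\mbox{for }k\ne0 .
\end{equation}}

For $d=1,2$, the bare existence of a bound state (for distinguishable particles) is due to~\cite{KM18}. For $d\ge3$, statement D replaces the pair condition $\gamma>\gamma_2$ by the optimal one, whose threshold is of order $1/N$ according to (\ref{thresholds}). Note that $\Delta_N$ is the distance to the continuum. Excited bound states may lie in between, as happens for three quanta~\cite{VPS10,AETD26}.

\subsection{Representation by random walks}

It is convenient to drop the symmetry requirement and to allow more general attractions. Let $\cP$ be the set of functions
\begin{equation}\label{cone}
W(x)=\int\cos(\xi\cdot x)\,d\mu(\xi),
\end{equation}
where $\mu$ is a finite positive measure on the points $\xi\in[-\pi,\pi]^{dN}$ with $\xi_1+\dots+\xi_N=0$ modulo $2\pi$. These are the real positive definite functions that are invariant under a common translation of the particles. The set $\cP$ is closed under sums and products. It contains every $\delta(x_i-x_j)$, and also the function $\chi(x)$ which equals 1 if $x_1=\dots=x_N$ and 0 otherwise.

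For $W\in\cP$, let $E(k;W)$ be the bottom of the spectrum of $T-W$ on all the states of momentum $k$, symmetric or not. We write $\omega(k;W)=E(k;W)-E(0;W)$ and $B(W)=-E(0;W)$.

The normalized state with all the quanta on one site is $\Omega(x)=\chi(x)e^{ik\cdot x_N}$. Let $X(t)=(X_1(t),\dots,X_N(t))$ consist of $N$ independent random walks, which start at the origin and jump to each neighbouring site at rate $\epsilon$. The Feynman--Kac formula and the symmetry $X\to-X$ give
\begin{equation}\label{FK}
Z_t(k;W)\equiv\langle\Omega,e^{-t(T-W)}\Omega\rangle
=\Ex\Big[e^{A_W(X)}\chi(X(t))\cos(k\cdot X_N(t))\Big],
\qquad A_W(X)=\int_0^tW(X(s))\,ds .
\end{equation}

This amplitude determines the lowest energy for every $k$. The reason is a positivity property in momentum space, familiar from polaron theory~\cite{F74}. Take the Fourier transform in the relative coordinates $y_j=x_j-x_N$, $j<N$. Then $T$ becomes multiplication by a bounded real function, $W$ becomes convolution with a positive measure, and $\Omega$ becomes the constant 1. Each term of the Dyson series of $e^{-t(T-W)}$ therefore preserves positivity. If $\phi$ is a bounded normalized function of the momenta, Jensen's inequality yields
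\[
e^{-t\langle\phi,(T-W)\phi\rangle}\le\langle\phi,e^{-t(T-W)}\phi\rangle\le\|\phi\|_\infty^2\,Z_t(k;W).
\]
Such functions are dense among the normalized states, and $Z_t\le e^{-tE(k;W)}$. Hence
\begin{equation}\label{limit}
E(k;W)=-\lim_{t\to\infty}\frac1t\log Z_t(k;W).
\end{equation}

Three consequences will be used:

1)~As $\Omega$ is symmetric, $E_N(k)=E(k;W_N)$.

2)~As $Z_t(k;W)\le Z_t(0;W)$, the number $-B(W)$ is the bottom of the whole spectrum of $T-W$ on $\ell^2(\Z^{dN})$. In particular, $B(W)$ does not change when a free particle is added.

3)~Suppose that $W=\sum_{i<j}\gamma_{ij}\delta(x_i-x_j)$ with all $\gamma_{ij}>0$. The operator $\delta(y_j)$ averages over the $j$-th momentum. Thus the Dyson term containing $\delta(y_1),\dots,\delta(y_{N-1})$ once each maps any nonzero $\phi\ge0$ to a strictly positive function. By the Perron--Frobenius theorem~\cite{RS4}, if $E(k;W)$ is an eigenvalue, then it is simple and its eigenvector is not orthogonal to $\Omega$. For $W=W_N$ the eigenvector is consequently symmetric.

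\subsection{The edge of the continuum}

Let $W$ be a sum of even, summable pair potentials. For a splitting $\sigma$ of the particles into two nonempty clusters, let $W_\sigma$ be the sum of the potentials internal to the clusters. The lattice HVZ theorem (Theorem 3.1 of~\cite{KM18}) states that the essential spectrum of $T-W$ at momentum $k$ is the union of the spectra of the operators $T-W_\sigma$ at that momentum. Its bottom is
\begin{equation}\label{HVZ}
\Sigma(k;W)=\min_\sigma E(k;W_\sigma),
\end{equation}
and we set $\Delta(k;W)=\Sigma(k;W)-E(k;W)$. Each cluster conserves its own momentum under $T-W_\sigma$. Therefore, for $W=W_N$ and clusters of sizes $n$ and $m$,
\begin{equation}\label{clusters}
E(k;W_\sigma)=\min_q\,[E_n(q)+E_m(k-q)].
\end{equation}

The edge is the same for bosons, that is, $\Sigma_N(k)=\Sigma(k;W_N)$. Restriction to symmetric states cannot lower it. Conversely, (\ref{limit}) shows that $T-W_\sigma$ has approximate eigenvectors of energy $E(k;W_\sigma)$ which are polynomials in $T-W_\sigma$ applied to $\Omega$. They have finite support in the relative coordinates and are symmetric within each cluster. Translate one cluster far away, an operation that commutes with $T-W_\sigma$, and then symmetrize. The terms of the symmetrized state have disjoint supports, on which the clusters do not interact. This gives symmetric approximate eigenvectors of $H_N$ that tend weakly to zero, and Weyl's criterion applies.

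\section{Binding energy of static and moving breathers}

This section proves statements A and B. The tool is the duplication method of Ginibre~\cite{G70}. It has been applied to Gaussian fields with cosine interactions by Fr\"ohlich and Park~\cite{FP78}, to Schr\"odinger operators in $\mathbb R^d$ by Miyao~\cite{M16}, and, through duality, to height functions by van Engelenburg and Lis~\cite{EL23}. Here it is applied to the walks in (\ref{FK}), where the whole dependence on $k$ is carried by one more cosine.

\subsection{A correlation inequality}

Fix $t>0$ and $W\in\cP$, and define the average
\[
\langle F\rangle_W=\Ex\big[F(X)\,e^{A_W(X)}\chi(X(t))\big]/Z_t(0;W).
\]
Consider the functionals
\begin{equation}\label{functional}
F(X)=\int\cos(\xi\cdot X(s))\,d\nu(\xi,s),
\end{equation}
with $\nu$ a finite positive measure on $[-\pi,\pi]^{dN}\times[0,t]$. They include $\cos(k\cdot X_N(t))$ and $A_{W'}$ for every $W'\in\cP$. We claim that \emph{any two functionals of the form (\ref{functional}) satisfy}
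\begin{equation}\label{Gin}
\langle FG\rangle_W\ge\langle F\rangle_W\langle G\rangle_W .
\end{equation}

Let $X'$ be an independent copy of $X$, and put $Y^\pm=(X\pm X')/2$. For each unit coordinate vector $\mathbf e$ of $\Z^{dN}$, the pair $(X,X')$ jumps along $\mathbf e$ at the times of a Poisson process of rate $4\epsilon$. The four jumps $(\pm\mathbf e,0)$ and $(0,\pm\mathbf e)$ are equally likely. They correspond to the four jumps $(\pm\mathbf e/2,\pm\mathbf e/2)$ of $(Y^+,Y^-)$, so the two signs are independent. Thus, given all the Poisson times, the paths $Y^+$ and $Y^-$ are independent and identically distributed. For any bounded real functional $\Phi$,
\begin{equation}\label{square}
\Ex[\Phi(Y^+)\Phi(Y^-)]=\Ex\big[\,\Ex[\Phi(Y^+)\,|\,\mbox{times}]^2\,\big]\ge0 .
\end{equation}

The difference of the two sides of (\ref{Gin}), multiplied by $2Z_t(0;W)^2$, equals
\begin{equation}\label{double}
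\Ex\Big[\big(F(X)-F(X')\big)\big(G(X)-G(X')\big)\,e^{A_W(X)+A_W(X')}\chi(X(t))\chi(X'(t))\Big].
\end{equation}
At each time one has
\begin{eqnarray*}
\cos(\xi\cdot X)+\cos(\xi\cdot X')&=&2\cos(\xi\cdot Y^+)\cos(\xi\cdot Y^-),\\
\cos(\xi\cdot X)-\cos(\xi\cdot X')&=&-2\sin(\xi\cdot Y^+)\sin(\xi\cdot Y^-),\\
\chi(X)\chi(X')&=&\chi(Y^+)\chi(Y^-),
\end{eqnarray*}
where $\chi$ is defined in the same way for half--integer positions. Insert these identities in (\ref{double}) and expand the exponential. The series converges absolutely, and the two minus signs cancel. The result is a superposition, with positive weights, of terms of the form (\ref{square}). This proves (\ref{Gin}).

Now let $W,W',W''\in\cP$. For $\lambda\ge0$,
\[
\frac{d}{d\lambda}\langle F\rangle_{W+\lambda W'}
=\langle FA_{W'}\rangle_{W+\lambda W'}-\langle F\rangle_{W+\lambda W'}\langle A_{W'}\rangle_{W+\lambda W'}\ge0 .
\]
For $F=\cos(k\cdot X_N(t))$, the average is the ratio $Z_t(k)/Z_t(0)$, and (\ref{limit}) gives
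\begin{equation}\label{I1}
\omega(k;W+W')\le\omega(k;W).
\end{equation}
Likewise, the mixed derivative $\partial_\lambda\partial_{\lambda'}\log Z_t(0;W+\lambda W'+\lambda'W'')$ is the covariance of $A_{W'}$ and $A_{W''}$, which is nonnegative. Integration over $0\le\lambda,\lambda'\le1$ and (\ref{limit}) give
\begin{equation}\label{I2}
B(W+W'+W'')-B(W+W')\ge B(W+W'')-B(W).
\end{equation}

\subsection{Dependence on the momentum}

Let $W$ be a sum of summable, positive definite pair potentials. Both $W_\sigma$ and $W-W_\sigma$ belong to $\cP$, so (\ref{I1}) gives $\omega(k;W)\le\omega(k;W_\sigma)$, or
\[
E(k;W_\sigma)-E(k;W)\ge E(0;W_\sigma)-E(0;W).
\]
Minimizing over $\sigma$, we conclude that \emph{for any number of particles with summable, positive definite pair attractions, the binding energy is smallest at zero momentum:}
\begin{equation}\label{general}
\Delta(k;W)\ge\Delta(0;W).
\end{equation}
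For $W=W_N$ this is the first inequality in (\ref{A1}). In the same case, the inequality $\omega(k+l;W)\le\omega(k+l;W_\sigma)$ and (\ref{clusters}) give (\ref{B1}). The monotonicity of $\omega_N$ in $\gamma$ is a special case of (\ref{I1}). Statement B is proved.

Another property will be needed. \emph{For $W=\sum_{i<j}\gamma_{ij}\delta(x_i-x_j)$ with $\gamma_{ij}\ge0$, the quantity $\Delta(0;W)$ is nondecreasing in each $\gamma_{ij}$.} Indeed, it is the minimum of the differences $B(W)-B(W_\sigma)$. If $\sigma$ separates $i$ from $j$, an increase of $\gamma_{ij}$ does not affect $W_\sigma$ and cannot decrease $B(W)$. Otherwise the same element of $\cP$ is added to $W$ and to $W_\sigma$, and the difference cannot decrease by (\ref{I2}). In particular, $\Delta_N(0)$ is nondecreasing in $\gamma$.

\subsection{Dependence on the number of quanta}

Let $D_N=B_N-B_{N-1}$. H\"older's inequality for the moments of the parabolic Anderson model shows that $D_N$ is nondecreasing~\cite{CM94}. Inequality (\ref{I2}) gives more. For $N\ge3$, couple the last particle to the first $j$ particles only, and define
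\[
f_j=B\Big(W_{N-1}+\gamma\sum_{i=1}^j\delta(x_i-x_N)\Big)-B_{N-1},\qquad 0\le j\le N-1 .
\]
Then $f_0=0$ and $f_{N-1}=D_N$. Apply (\ref{I2}) to the potential that defines $f_{j-1}$, with $W'=\gamma\delta(x_j-x_N)$ and $W''=\gamma\delta(x_{j+1}-x_N)$. By permutation symmetry it reads $f_{j+1}-f_j\ge f_j-f_{j-1}$. Hence $f_j/j$ is nondecreasing.

Apply (\ref{I2}) again, with $W=W_{N-2}$, and with $W'$ and $W''$ the attractions between the first $N-2$ particles and the particles $N-1$ and $N$, respectively. It now reads $f_{N-2}\ge D_{N-1}$. Therefore
\begin{equation}\label{ratio}
\frac{D_N}{N-1}\ge\frac{D_{N-1}}{N-2}\ge\dots\ge D_2=B_2\ge0 .
\end{equation}
In particular the sequence $B_n$ is convex, so the largest value of $B_n+B_{N-n}$ for $1\le n\le N-1$ is $B_{N-1}$. By (\ref{HVZ}) and (\ref{clusters}), $\Sigma_N(0)=-B_{N-1}$, that is, $\Delta_N(0)=D_N$. Moreover, (\ref{ratio}) gives
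\[
B_N=\sum_{n=2}^ND_n\le\frac{D_N}{N-1}\sum_{n=2}^N(n-1)=\frac N2D_N .
\]

A variational bound on the total energy thus becomes a bound on the binding energy. With a Hartree state $\prod_i\phi(x_i)$~\cite{W93}, where $\phi$ is real and normalized, one finds
\begin{equation}\label{Hartree}
\Delta_N(k)\ge\frac{2B_N}{N}\ge g\sum_r\phi(r)^4-2\langle\phi,T_1\phi\rangle .
\end{equation}
The choice $\phi=\delta$ gives $g-4d\epsilon$ and completes (\ref{A1}).

For $d=1$, take $\phi(r)=\sqrt{c}\,\rho^{|r|}$ with $0<\rho<1$ and $c=(1-\rho^2)/(1+\rho^2)$. Then $\sum_r\phi(r)^4=c(1+c^2)/2\ge c/2$ and $\langle\phi,T_1\phi\rangle=2\epsilon(1-\sqrt{1-c^2})$. The right side of (\ref{Hartree}) is at least $gc/2+4\epsilon\sqrt{1-c^2}-4\epsilon$, whose maximum over $c$ is the lower bound in (\ref{A2}).

For the upper bound, write
\[
H_N=H_{N-1}+\frac1{N-1}\sum_{i<N}\big[T_N-g\,\delta(x_N-x_i)\big].
\]
Each bracket describes one particle and a point impurity, and its lowest energy is $2\epsilon-\sqrt{g^2+4\epsilon^2}$. Hence $D_N\le\sqrt{g^2+4\epsilon^2}-2\epsilon$. The ratio of the two bounds is
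\[
4\,\frac{\sqrt{g^2/4+16\epsilon^2}+4\epsilon}{\sqrt{g^2+4\epsilon^2}+2\epsilon}\le8 .
\]
Statement A is proved.

\subsection{An attractive system for which motion weakens the binding}

Positive definiteness cannot be replaced by mere attraction in (\ref{general}). Consider three distinguishable particles on a chain, with $W=\lambda\,[v(x_1-x_2)+v(x_3-x_2)+\tilde v(x_1-x_3)]$. The only nonzero values of the potentials are $v(0)=\tilde v(\pm1)=2$ and $v(\pm1)=\tilde v(0)=1$. Thus $\tilde v$ is attractive but not positive definite. Let $\lambda\to\infty$, so that $T$ is a bounded perturbation of well separated levels.

For each pair, no single hop connects two relative positions of maximal attraction. The lowest energy of each pair is then $-2\lambda+4\epsilon+O(1/\lambda)$, uniformly in its momentum. By (\ref{HVZ}), $\Sigma(k;W)$ has this same expansion for all $k$.

The maximum of $W$ is $5\lambda$. It is attained at the five points $(x_1-x_2,x_3-x_2)=(0,0)$, $(\pm1,0)$ and $(0,\pm1)$. The hops connect them in two triangles with the common vertex $(0,0)$, and the side opposite to this vertex carries a phase $e^{\pm ik}$ in each triangle. The largest eigenvalue of the resulting adjacency matrix is $(\sqrt{17}+1)/2$ for $k=0$ and $(\sqrt{17}-1)/2$ for $k=\pi$. Consequently $\Delta(\pi;W)=\Delta(0;W)-\epsilon+O(1/\lambda)$, and (\ref{general}) fails.

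\section{Shape of the dispersion relation}

This section proves statement C. The amplitude (\ref{FK}) is expanded in the collisions between quanta, and each term is a partition function of integer heights on a graph. Its zeros are located by a result of Lee--Yang type~\cite{LY52}, which is proved in the first subsection. The combination of the theorems of Gauss--Lucas and Hurwitz used there comes from Lieb and Sokal~\cite{LS81}. We also need Bochner's tube theorem~\cite{H90}: if $O\subset\mathbb R^n$ is open and connected, every holomorphic function on $O+i\mathbb R^n$ extends holomorphically to the convex hull of this tube.

\subsection{Zeros of a partition function on a graph}

Let $\Gamma$ be a finite connected graph with vertex set $V$, possibly with multiple edges. Each edge $\ell$ carries an even weight $w_\ell:\Z\to[0,\infty)$ of finite support. Assume that $w_\ell(0)>0$ and that
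\begin{equation}\label{weights}
\hat w_\ell(\theta)\equiv\sum_mw_\ell(m)e^{im\theta}\ne0\qquad\mbox{for }|\re\theta|<\pi .
\end{equation}
For $a\in\mathbb C^V$ with $\sum_va_v=0$, define
\begin{equation}
Q_\Gamma(a)=\sum_h\ e^{ia\cdot h}\prod_{\ell=\{v,v'\}}w_\ell(h_v-h_{v'}),
\end{equation}
where $h$ runs over $\Z^V$ modulo constants. The sum is finite and $Q_\Gamma(0)>0$. We write $\|a\|=\sum_v|\re a_v|$, and $\mathbf 1_v$ for the unit vector of the vertex $v$. We claim that
\begin{equation}\label{LY}
Q_\Gamma(a)\ne0\qquad\mbox{whenever }\|a\|<2\pi .
\end{equation}

The proof is by induction on the number of edges. With no edges $Q_\Gamma=1$, and a loop only contributes a positive factor. Two cases remain.

1)~\emph{Some edge $\ell=\{s,v\}$ disconnects the graph when it is removed.} Let the components be $\Gamma_1\ni s$ and $\Gamma_2\ni v$. Let $a^{(1)}$ and $a^{(2)}$ be the restrictions of $a$ to them, and let $\theta$ be the sum of the entries of $a^{(1)}$. Then
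\[
Q_\Gamma(a)=\hat w_\ell(\theta)\,Q_{\Gamma_1}(a^{(1)}-\theta\mathbf 1_s)\,Q_{\Gamma_2}(a^{(2)}+\theta\mathbf 1_v).
\]
One has $|\re\theta|\le\min(\|a^{(1)}\|,\|a^{(2)}\|)<\pi$, so the value of $\|\cdot\|$ on both new arguments is at most $\|a\|$. No factor vanishes.

2)~\emph{No edge disconnects the graph.} Choose any vertex $s$ and an edge $\ell=\{s,v\}$. On the hyperplane $\sum a_v=0$, consider the convex tube
\[
U_s=\Big\{a:\ \sum_{v'\ne s}|\re a_{v'}|<\pi\Big\}.
\]
Define
\[
R(a,\zeta)=\hat w_\ell(\theta)\,Q_{\Gamma-\ell}\big(a-\theta(\mathbf 1_s-\mathbf 1_v)\big),
\qquad \theta=\frac{a_s}2+\eta,\qquad \zeta=e^{i\eta}.
\]
When both factors are expanded, $\theta$ appears only through $e^{i\theta(m-h_s+h_v)}$. Thus $R$ is a Laurent polynomial in $\zeta$, its coefficients are entire in $a$, and its constant term is $Q_\Gamma(a)$.

Let $a\in U_s$ and $\re\zeta>0$. We may take $b=\re\eta$ with $|b|<\pi/2$, and $c=\re a_s/2$ also satisfies $|c|<\pi/2$. Then $|\re\theta|<\pi$, and
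\[
\|a-\theta(\mathbf 1_s-\mathbf 1_v)\|<\pi+|c-b|+|c+b|=\pi+2\max(|b|,|c|)<2\pi .
\]
By (\ref{weights}) and the induction hypothesis, $R$ has no zeros in $U_s\times\{\re\zeta>0\}$.

Multiply $R$ by a power of $\zeta$ to obtain a polynomial $P=\sum_{j=0}^Jc_j(a)\zeta^j$, with $c_J$ not identically zero. Since $c_J$ is the locally uniform limit of $r^{-J}P(a,r)$ as $r\to+\infty$, Hurwitz's theorem shows that it has no zeros in $U_s$. The degree of $P$ is then exactly $J$ for all $a\in U_s$. By the Gauss--Lucas theorem, none of the derivatives $\partial_\zeta^jP$ with $j\le J$ vanishes in $U_s\times\{\re\zeta>0\}$. Letting $\zeta\to0^+$ and using Hurwitz's theorem again, each $c_j$ is either identically zero or free of zeros in $U_s$. The function $Q_\Gamma$ is one of these coefficients and $Q_\Gamma(0)>0$, so it has no zeros in $U_s$.

The vertex $s$ was arbitrary. Hence $1/Q_\Gamma$ is holomorphic on the union of the tubes $U_s$, which is connected because all of them contain the origin. By Bochner's theorem it extends to the convex hull. The product of the extension and $Q_\Gamma$ is still 1, so $Q_\Gamma$ has no zeros there. Finally, let $a\neq0$ be real with $\kappa=\|a\|/2<\pi$, and let $a^\pm$ be its positive and negative parts. Then
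\[
a=\sum_{s,v}\frac{a_s^+a_v^-}{\kappa^2}\ \kappa\,(\mathbf 1_s-\mathbf 1_v)
\]
is a convex combination of points $\kappa(\mathbf 1_s-\mathbf 1_v)\in U_s$. The convex hull therefore contains the whole tube $\|a\|<2\pi$, and (\ref{LY}) is proved.

Now fix two vertices $s,v$ and consider $z(\kappa)=Q_\Gamma(\kappa(\mathbf 1_s-\mathbf 1_v))$. This is an even trigonometric polynomial, and thus a polynomial in $y=\cos^2(\kappa/2)$. The strip $|\re\kappa|<\pi$ is mapped onto the complement of the half--line $y\le0$. By (\ref{LY}), all the roots of the polynomial lie on this half--line. Since $z(0)>0$, it follows that \emph{$z(\kappa)$ is a polynomial in $\cos^2(\kappa/2)$ with nonnegative coefficients.}

\subsection{Expansion in collisions}

Expanding the exponential in (\ref{FK}) for $W=W_N$ gives the absolutely convergent series
\begin{equation}\label{Dyson}
Z_t(k;W_N)=\sum_{n\ge0}\gamma^n\sum_{i_1<j_1}\cdots\sum_{i_n<j_n}\ \int\limits_{0<t_1<\dots<t_n<t}
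\Ex\Big[e^{ik\cdot X_N(t)}\chi(X(t))\prod_{r=1}^n\delta\big(X_{i_r}(t_r)-X_{j_r}(t_r)\big)\Big]\,dt_1\cdots dt_n .
\end{equation}
The $d$ Cartesian components of the walks are independent, and all the constraints factorize. Each expectation is therefore a product $\prod_\alpha z(k_\alpha)$, where $z$ is the same expectation for $d=1$.

To compute $z$, form a graph with vertices $0,1,\dots,n+1$, associated with the times $0,t_1,\dots,t_n,t$. Every particle takes part in the vertices $0$ and $n+1$, and the particles $i_r,j_r$ take part in the vertex $r$. For each particle, join its consecutive vertices by edges. This gives a connected graph $\Gamma$. Let $h_r$ be the common position of the particles at the vertex $r$. By the Markov property,
\[
z(\kappa)=Q_\Gamma\big(\kappa(\mathbf 1_{n+1}-\mathbf 1_0)\big),\qquad
\hat w_\ell(\theta)=\exp[-2\epsilon\tau_\ell(1-\cos\theta)],
\]
where $\tau_\ell$ is the duration of the edge $\ell$ and $w_\ell$ is the transition probability of one walk.

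These weights have infinite support. For an integer $L>4\epsilon t$, replace them by the probability distributions with
\[
\hat w_\ell^{(L)}(\theta)=\Big[1-\frac{2\epsilon\tau_\ell}{L}(1-\cos\theta)\Big]^L .
\]
They are even, have finite support and are positive at the origin. At a zero of $\hat w^{(L)}_\ell$, $\cos\theta$ is real and smaller than $-1$, so (\ref{weights}) holds. As $L\to\infty$ they converge to $w_\ell$ pointwise, and hence in $\ell^1(\Z)$. For real $a$, $Q_\Gamma(a)$ is multilinear in the weights and bounded by the product of their $\ell^1$ norms. Therefore $z(\kappa)$ is a pointwise limit of polynomials in $e^u=\cos^2(\kappa/2)$ with nonnegative coefficients.

Such polynomials are nonnegative, nondecreasing and logarithmically convex functions of $u$. These properties are preserved by pointwise limits and by products. By H\"older's inequality, they are also preserved by sums and integrals. From (\ref{Dyson}), $\log Z_t(k;W_N)$ is a convex function of $(u_1,\dots,u_d)$, nondecreasing in each variable. By (\ref{limit}), so is $-E_N$. As $u_\alpha$ is even in $k_\alpha$ and decreasing on $[0,\pi)$, and $E_N$ is continuous in $k$, statement C follows.

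\section{The isolated band}

This last section proves statement D and draws some consequences for the localization and the mobility of the breathers.

\subsection{Existence and localization}

If $\gamma\le\gamma_N$, then $0\le\Delta_N(0)\le B_N=0$, and there is no level below the continuum at $k=0$. If $\gamma>\gamma_N$, then $\Delta_N(k)\ge2B_N/N>0$ for every $k$. We assume the latter from now on. The level $E_N(k)$ is then an isolated eigenvalue, and it is simple by Section II C. In the relative coordinates the Hamiltonian is a bounded operator that depends analytically on $k$, so $E_N$ is real analytic~\cite{RS4}.

Let $\psi_k$ be the normalized eigenvector and let $W'\in\cP$. By (\ref{I1}), the derivative of $\omega(k;W_N+\lambda W')$ at $\lambda=0$ is not positive. First order perturbation theory turns this into
\begin{equation}
\langle\psi_k,W'\psi_k\rangle\ge\langle\psi_0,W'\psi_0\rangle .
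\end{equation}
Taking for $W'$ a product of Kronecker functions, \emph{the probability of finding any given group of quanta on a common site is smallest for the breather at rest.} Since $T\ge0$, one has $\langle\psi_0,W_N\psi_0\rangle\ge B_N$. For two given quanta the probability is therefore at least $2B_N/(Ng)\ge1-4d\epsilon/g$, whatever the momentum.

\subsection{Group velocity and effective mass}

Fix all the components of $k$ except $k_1$. By statement C, $-E_N$ is a convex nondecreasing function of $u_1$ (by continuity, also when some other component equals $\pi$). If its derivative vanishes at some $u_1<0$, it vanishes for all smaller values. By analyticity, $E_N$ is then independent of $k_1$. To prove the first inequality in (\ref{D1}), it is thus enough to show that the energies at $k_1=0$ and $k_1=\pi$ are different.

Take the Fourier transform in the transverse relative coordinates only. A state becomes a function $\phi(y,p)$ of $y\in\Z^{N-1}$ and of the transverse momenta $p$, which are absent for $d=1$. The longitudinal hops of a particle $j<N$ connect $y$ with $y\pm\mathbf e_j$, with amplitude $-\epsilon$. Those of particle $N$ connect $y$ with $y\mp\mathbf e_*$, where $\mathbf e_*=\sum_j\mathbf e_j$, with amplitude $-\epsilon e^{\pm ik_1}$. The rest of the Hamiltonian does not depend on $k_1$, and it is a real multiplication operator minus a positivity preserving one.

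Let $\phi$ be the ground state at $k_1=\pi$, which can be chosen real. Term by term, its energy is at least the energy of $|\phi|$ at $k_1=0$. Suppose that the two lowest energies coincide. Then $|\phi|$ is a ground state at $k_1=0$, and for all $y$, all $j<N$ and almost all $p$,
\[
\phi(y,p)\,\phi(y+\mathbf e_j,p)\ge0,\qquad \phi(y,p)\,\phi(y+\mathbf e_*,p)\le0 .
\]
The eigenvalue equation for $|\phi|$ shows that if it vanishes at $(y,p)$, it also vanishes at all the points $(y\pm\mathbf e_j,p)$. Hence $\phi(\cdot,p)$ has no zeros for a set of $p$ of positive measure. By the first inequality it has constant sign, which contradicts the second. This proves that the group velocity is strictly positive for $0<k_1<\pi$, and the other components are equivalent by symmetry.

Define the effective mass by $1/m_N^*=\partial^2E_N/\partial k_1^2$ at $k=0$. Since $u_1=-k_1^2/4+O(k_1^4)$, $1/m^*_N$ is half the slope of $-E_N$ at $u_1=0$. By convexity this is the largest slope, so $m_N^*$ is positive and finite. By statement B it is nondecreasing in $\gamma$.

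Suppose further that the fragments with $n$ and $m$ quanta have isolated bands or are single quanta, as is always the case for $d=1,2$. In (\ref{B1}), share a small momentum between them in proportion to their masses. Comparison of the second order terms gives
\begin{equation}
m_{n+m}^*\ge m_n^*+m_m^* .
\end{equation}
The excess mass of lattice bound states over their constituent particles is a familiar effect~\cite{Mat86}. Here the comparison holds for composite fragments of any size.

\subsection{Strict gain of binding energy}

Let $k\ne0$, so that $\omega_N(k)>0$ by the previous subsection. Choose a splitting $\sigma$ that attains the minimum in (\ref{HVZ}) for $W=W_N$. Let $I$ be the sum of $\delta(x_i-x_j)$ over the pairs separated by $\sigma$, and put
\[
\varphi(\lambda)=\omega(k;W_\sigma+\lambda I),\qquad\lambda\ge0 .
\]
This function is nonincreasing by (\ref{I1}), and
\[
\Delta_N(k)=\varphi(0)-\varphi(\gamma)+E(0;W_\sigma)-E_N(0)\ \ge\ \varphi(0)-\varphi(\gamma)+\Delta_N(0).
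\]
Suppose that $\Delta_N(k)=\Delta_N(0)$. Then $\varphi=\omega_N(k)>0$ on the whole interval $[0,\gamma]$.

By Section III B, for $\lambda\ge\gamma$ the binding energy of $T-W_\sigma-\lambda I$ is at least $\Delta_N(0)>0$ at every momentum. By continuity it remains positive for $\lambda$ slightly below $\gamma$. The lowest levels at the momenta $0$ and $k$ are thus isolated and simple on an open half--line containing $\gamma$. On it $\varphi$ is analytic, and therefore constant.

On the other hand, $I$ takes integer values and attains its maximum only when all the quanta share a site. Its largest eigenvalue is simple and isolated, with eigenvector $\Omega$. Perturbation theory for $\lambda\to\infty$ gives
\[
E(k;W_\sigma+\lambda I)=2dN\epsilon-W_\sigma(0)-\lambda I(0)+O(1/\lambda)
\]
at every momentum. Hence $\varphi(\lambda)\to0$, a contradiction. This proves the second inequality in (\ref{D1}) and completes statement D.

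\medskip
To sum up, a bound state below the continuum at rest is enough for the entire breather band to be isolated, whatever the number of quanta and the dimension. A moving breather is then more strongly bound than a static one, and its energy rises strictly up to the zone edge. Two questions are not settled here. One is whether $\Delta_N(k)$ itself is monotonic in each $|k_\alpha|$. The other is which nonzero momenta support a breather when $d\ge3$ and $\gamma\le\gamma_N$.

\end{document}
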